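\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gap}{\mathsf{gap}_\nu}
\newcommand{\PSS}{P_{\mathrm{PSS}}}
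\newcommand{\GPSS}{P_{\mathrm{GPSS}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Optimal Spectral Gaps of Ideal and Gibbsian Polar Slice Sampling\\
for Log-Concave and Heavy-Tailed Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case spectral gaps of polar slice sampling (PSS) and of its
implementable version, Gibbsian polar slice sampling (GPSS), for densities $\varrho$ on
$\R^d$ such that $\varrho^{-1/(d+1)}$ is convex. This class contains all log-concave
densities, all multivariate $t$-densities down to the Cauchy density, and their
restrictions to convex sets. If the origin is a central point of the target and $\kappa$
is a moment-free condition number, then PSS has gap at least $c/(\kappa^2d)$ and GPSS has
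gap at least $c/(\kappa^2d^2)$. No smoothness or symmetry is needed, both orders are
optimal, and every target has an affine image with bounded $\kappa$. In contrast, the
worst-case gap of uniform slice sampling is of order $d^{-2}$, and that of its hit-and-run
implementation is zero. For well-conditioned elliptical targets we show that PSS and GPSS
are dimension-independent exactly when the normalized scatter matrix stays within bounded
Frobenius distance of the identity. One of our tools is a counterpart of the
Kannan--Lov\'asz--Simonovits inequality for heavy-tailed measures.
\end{abstract}

\section{Introduction}

Markov chain Monte Carlo is the usual way to approximate a distribution that is known only
through an unnormalized density. The output of a run says little about whether the run was
long enough, so one wants guarantees. Ideally these are explicit in the dimension, concern
the algorithm that is actually executed, and cover targets without special symmetry. In
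this paper we prove such guarantees for polar slice sampling.

Let $\nu$ be a distribution on $\R^d$ with unnormalized density
$\varrho=\varrho_0\varrho_1$. From a state $x$, the \emph{ideal slice sampler} draws a
threshold $t$ uniformly from $(0,\varrho_1(x))$. It then draws the next state from
$\varrho_0$ restricted to the \emph{slice} $\{\varrho_1>t\}$. The choice
$\varrho_1=\varrho$ gives \emph{uniform slice sampling} (USS), and
\[
 \varrho_0(x)=\norm{x}^{1-d},\qquad \varrho_1(x)=\norm{x}^{d-1}\varrho(x)
\]
gives the \emph{polar slice sampling} (PSS) of Roberts and Rosenthal \cite{RR}.

Exact draws from a slice are rarely available. In place of USS one can run
\emph{hit-and-run uniform slice sampling} (HRUSS), which applies Neal's stepping-out and
shrinkage procedures \cite{Neal} on a uniformly random line through $x$. In place of PSS
one runs the \emph{Gibbsian polar slice sampling} (GPSS) of Sch\"ar, Habeck and Rudolf
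\cite[Algorithms 1--3]{GPSS}. Its transition from $x=r\theta$, with $\theta\in\sph$, is as
follows.
\begin{enumerate}
\item Draw $t$ uniformly from $(0,\varrho_1(x))$, with $\varrho_1$ as in PSS.
\item \emph{Direction update.} Draw a unit vector $v\perp\theta$ uniformly and put
$\theta_\omega=\theta\cos\omega+v\sin\omega$. Draw $\omega_{\max}$ uniformly from
$(0,2\pi)$ and start with the bracket $(\omega_{\max}-2\pi,\omega_{\max})$. Propose
$\omega$ uniformly from the bracket. If $\varrho_1(r\theta_\omega)>t$, set
$\theta'=\theta_\omega$. Otherwise let $\omega$ replace the endpoint of the same sign, and
propose again.
\item \emph{Radius update.} Starting from $r$, apply stepping-out and shrinkage to the set
$\{r'>0:\varrho_1(r'\theta')>t\}$, and return $r'\theta'$.
\end{enumerate}
For our targets the set in step 3 is always a bounded interval. Step 3 then returns a
uniform point of it, whatever width is used for stepping out.

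We briefly review what is known. Convergence bounds for PSS in terms of an asymmetry
parameter were given in \cite{RR}. Rudolf and Sch\"ar \cite{RS}, building on the analysis
of USS in \cite{NRS}, proved a spectral gap of at least $1/2$ for rotationally invariant
targets that are log-concave along rays. Sch\"ar \cite{Schaer} treated certain asymmetric
densities with a pole at the origin, and a rotationally invariant proxy for
$t$-distributions with more than one degree of freedom. That paper suggests that PSS is
dimension-independent for heavy tails, leaves the Cauchy distribution open, and raises the
problem of passing from PSS to its implementation. For GPSS, convergence without a rate was
shown in \cite{GPSS}, and we know of no spectral gap estimate. The comparisons of ideal and
hybrid slice samplers in \cite{LR,PRSW} require control of the inner kernel on the
individual slices, and polar slices are not convex.

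For other algorithms, Kook and Vempala \cite{KV} bounded the gap of hit-and-run on a convex
body in terms of its Poincar\'e constant; see also \cite{LO}. Together with the recent
proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{BKL,BK}, this gives a gap
of order at least $d^{-2}$ for isotropic bodies. Mixing results for heavy tails include
\cite{CDV}, for a random walk under a smoothness condition, and \cite{BM,MFY}, for samplers
that transform the state space.

As in \cite{Schaer}, the \emph{spectral gap} of a $\nu$-invariant kernel $P$ is
\[
 \gap(P):=1-\norm{P-\nu}_{L_2(\nu)\to L_2(\nu)} .
\]
This definition does not require reversibility, which GPSS need not have. If the initial
distribution has density $h$ with respect to $\nu$, then the total variation distance to
$\nu$ after $n$ steps is at most $(1-\gap(P))^n\norm{h-1}_{L_2(\nu)}$. We consider the
following targets.

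\begin{definition}
We write $\nu\in\Cc_d$ if $\{\varrho>0\}$ is open and convex and $\varrho^{-1/(d+1)}$ is
convex on this set. Let $X\sim\nu$. We call $\nu$ \emph{centered} if
$\Prob(\ip{X}{u}>0)\ge 1/4$ for all $u\in\sph$. With $m(u)$ the median of $|\ip{X}{u}|$,
the \emph{condition number} of $\nu$ is
\[
 \kappa:=\sup_{u,u'\in\sph} m(u)/m(u') .
\]
\end{definition}

The members of $\Cc_d$ are Borell's $(-1)$-concave measures \cite{Borell}. The class
contains all log-concave distributions and all multivariate $t$-distributions with at least
one degree of freedom. It is closed under affine maps and under restriction to open convex
sets. A log-concave distribution with mean zero is centered, and its $\kappa^2$ is
comparable to the condition number of its covariance matrix
(Proposition~\ref{P:lc}(iii)). Every $\nu\in\Cc_d$ has a centered affine image whose
$\kappa$ is bounded by a universal constant (Lemma~\ref{L:position}). Affine preprocessing
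is also used with GPSS in practice \cite{PATT}.

Our main results, Theorems~\ref{T:PSS} and~\ref{T:GPSS}, state that for $d\ge3$ and every
centered $\nu\in\Cc_d$,
\[
 \gap(\PSS)\ge\frac{c}{\kappa^2d},\qquad \gap(\GPSS)\ge\frac{c}{\kappa^2d^2},
\]
with a universal constant $c>0$. Both bounds are sharp in $d$ and $\kappa$ for
$\kappa\le\sqrt d$. Over centered targets in $\Cc_d$ with $\kappa$ below a large constant,
we obtain the following exact orders for the worst-case gap.
\begin{center}
\begin{tabular}{l|cc}
 & ideal & implemented\\\hline
uniform & $d^{-2}$ (USS) & $0$ (HRUSS)\\
polar & $d^{-1}$ (PSS) & $d^{-2}$ (GPSS)
\end{tabular}
\end{center}
Thus heavy tails cost the polar samplers nothing in the worst case, but these samplers are
not dimension-independent in general. In Theorems~\ref{T:regular} and~\ref{T:elliptical} we
show that the gap of GPSS improves to order $d^{-1}$ for smooth, well-conditioned
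log-concave targets and to order one for mildly asymmetric targets. For an elliptical
target with bounded $\kappa$ and scatter matrix $\Gamma$ of trace $d$, both polar samplers
have a gap of exact order $(1+\norm{\Gamma-I}_F^2)^{-1}$.

The proofs use several existing ideas. We represent state and threshold by a uniform point
in the ratio-of-uniforms body \cite{KM}, whose convexity was used for Markov chain sampling
in \cite{KLP}. We rely on the KLS theorem \cite{BKL}, the slicing theorem \cite{KL} and
Klartag's needle decomposition \cite{Kneedle}. Bounding a gap by duality, through a vector
field that vanishes on the boundary, is the method of Kook and Vempala \cite{KV}. We adapt
it to great circles, whose intersections with a convex body are in general disconnected.

Section~\ref{S:poincare} proves a Poincar\'e inequality adapted to polar coordinates.
Section~\ref{S:gaps} contains the spectral gap estimates and the matching upper bounds.
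Appendix~\ref{S:aux} states the results that we quote and proves two elementary lemmas.

Throughout, $d\ge3$ unless stated otherwise. The letters $c,C$ denote positive universal
constants that may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and
$a\asymp b$ for $a\lesssim b\lesssim a$. The Euclidean and operator norms are
$\norm{\cdot}$, and the Frobenius norm is $\norm{\cdot}_F$. The $L_2$-norm of a random
scalar, vector or matrix is $\norm{\cdot}_2$, with the Frobenius norm used for matrices.
Derivatives of functions on $\sph$ are intrinsic.

\section{Poincar\'e Inequalities}\label{S:poincare}

\subsection{The Ratio-of-Uniforms Body}

For $\nu\in\Cc_d$, with any $d\ge1$, let
\[
 K:=\{(y,s)\in\R^d\times(0,\infty): s^{d+1}<\varrho(y/s)\}.
\]
This is a strict sublevel set of the perspective $s\,\varrho(y/s)^{-1/(d+1)}$ of a convex
function, so it is open and convex. The substitution $y=sx$ gives
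$\mathrm{d}y\dd s=s^d\dd x\dd s$. Hence $K$ has finite volume and is therefore bounded.
Moreover, if $Z=(Y,S)$ is uniform on $K$, then $X:=Y/S\sim\nu$, and given $X$ the variable
$S^{d+1}$ is uniform on $(0,\varrho(X))$. Consequently
\begin{equation}\label{E:T}
 \Theta:=\frac{X}{\norm X}=\frac{Y}{\norm Y},\qquad
 T:=\norm{X}^{d-1}S^{d+1}=\norm{Y}^{d-1}S^2
\end{equation}
are the direction and the polar threshold in stationarity. The pair $(X,T)$ determines $Z$.
We write $\bar\nu$ for the law of $\Theta$.

Multiplying $\varrho$ by a constant dilates $K$, and we always normalize so that
$\E S^2=1$. We put $\Sigma:=\E YY^\top$. For an invertible matrix $A$, replacing $\varrho$
by $\varrho\circ A^{-1}$ replaces $(Y,S)$ by $(AY,S)$ and preserves centering.

\begin{lemma}\label{L:position}
There is a universal $\eps\in(0,1)$ such that the following hold for $\nu\in\Cc_d$.
\begin{enumerate}[(i)]
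\item $\kappa^2\asymp\norm\Sigma\,\norm{\Sigma^{-1}}$.
\item If $\nu$ is centered, then $(\Sigma^{1/2}y,\eps)\in K$ whenever $\norm y<\eps^3$.
\item Some affine image of $\nu$ is centered and has $\kappa\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\sph$ let $W=\ip Yu/(u^\top\Sigma u)^{1/2}$. Both $W$ and $S$ are log-concave with
second moment one. By Proposition~\ref{P:lc}(iii) and Markov's inequality we can choose
$\eps$ so that
\begin{equation}\label{E:eps}
 \Prob\big(|W|\in[\eps,1/\eps]\text{ and }S\in[\eps,1/\eps]\big)\ge 4/5 .
\end{equation}
Hence $m(u)\asymp(u^\top\Sigma u)^{1/2}$, which gives (i).

For (ii) we may assume $\Sigma=I$. By \eqref{E:eps} and centering, for every $u$ there is
$(y,s)\in K$ with $\ip yu\ge\eps$ and $s\in[\eps,1/\eps]$. As $\lambda K\subset K$ for
$\lambda\in(0,1]$, also $(\eps y/s,\eps)\in K$. So the section of $K$ at height $\eps$ is a
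convex set that meets every half-space $\{\ip{\cdot}{u}\ge\eps^3\}$. By separation it
contains the open ball of radius $\eps^3$.

For (iii), translating $X$ by $-\E Y/\E S$ replaces $Y$ by $Y-S\,\E Y/\E S$, which has mean
zero. The new target is centered by Proposition~\ref{P:lc}(iii). Now apply the linear map
that makes $\Sigma=I$, and use (i).
\end{proof}

Along rays, the class $\Cc_d$ has no dimension dependence at all.

\begin{lemma}\label{L:rays}
Let $\nu\in\Cc_d$. The sets $\{r>0:\varrho_1(r\theta)>t\}$, $t>0$, are bounded intervals.
For $f\in L_2(\nu)$ and bounded Lipschitz $h\colon\R\to\R$,
\begin{align}
 \E\Var(h(\log T)\mid\Theta)&\le16\,\E h'(\log T)^2,\label{E:ray1}\\
 \E\Var(f(X)\mid\Theta)&\le25\,\E\Var(f(X)\mid\Theta,T),\label{E:ray2}\\
 \E\Var(f(X)\mid\Theta)&\le16\,\E\ip{X}{\nabla f(X)}^2,\label{E:ray3}
\end{align}
where in \eqref{E:ray3} we assume that $f$ is locally Lipschitz.
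\end{lemma}

\begin{proof}
Given $\Theta=\theta$, the radius $\norm X$ has the unnormalized density
$p(r)=\varrho_1(r\theta)$, and $T$ is the threshold of USS for $p$. With $q=(d+1)/2$ and
$w(r)=\varrho(r\theta)^{-1/(d+1)}$ we have $p(r)^{-1/2}=w(r)^qr^{1-q}$. The function
$(w,r)\mapsto w^qr^{1-q}$ is convex and increasing in $w$, so $p^{-1/2}$ is convex. In
particular the superlevel sets of $p$ are intervals. They are bounded because boundedness
of $K$ gives $p(r)=O(r^{-2})$.

Lemma~\ref{L:1d}(ii) applied to $p$ gives \eqref{E:ray3}. The construction above, in
dimension one, represents the conditional law of $\sqrt T$ as a marginal of the uniform
distribution on a planar convex set. So this law is log-concave, and Lemma~\ref{L:1d}(ii)
gives \eqref{E:ray1} conditionally on $\Theta$. Lemma~\ref{L:slice}(i) then gives
\eqref{E:ray2}.
\end{proof}

We also need dilations of $K$. Let $z_0=(0,s_0)$ be either a point of $K$ or the origin,
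and define the gauge
\begin{equation}\label{E:gauge}
 N(z):=\inf\{\lambda>0: z\in z_0+\lambda(K-z_0)\},
\end{equation}
so that $K=\{N<1\}$. By homogeneity of volume, $N(Z)^{d+1}$ is uniform on $(0,1)$ and
independent of the boundary point $Z^*:=z_0+(Z-z_0)/N(Z)$. Dilations about $z_0$ preserve
the direction of $y$. Hence $N(Z)$ \emph{is independent of} $\Theta$.

\subsection{A Polar Poincar\'e Inequality}

\begin{theorem}\label{T:polar}
Let $\nu\in\Cc_d$ be centered, and let $f\in L_2(K)$ be locally Lipschitz on
$K\setminus\{y=0\}$. Then
\[
 \Var f(Z)\lesssim
 \E\Big[\frac{\kappa^2}{d}\norm Y^2\norm{\nabla_yf}^2+S^2(\partial_sf)^2\Big]
 +\E\Var(f(Z)\mid\Theta).
\]
\end{theorem}

\begin{proof}
The substitution $y\mapsto\Sigma^{-1/2}y$ preserves the $\sigma$-algebra generated by
$\Theta$. By Lemma~\ref{L:position}(i), it increases $\norm y\norm{\nabla_yf}$ by a factor
of at most $C\kappa$. So we may assume $\Sigma=I$ and prove the claim with $1$ in place of
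$\kappa$. Then $\norm{\Cov Z}\le2$.

\emph{Step 1: small balls.} Let $b=\E Y$, and suppose $b\ne0$. The variable
$\ip{Y}{b/\norm b}$ is negative with probability at least $1/4$, so its variance
$1-\norm b^2$ is at least $\norm b^2/4$. In all cases, therefore,
$\det\Cov Y=1-\norm b^2\ge1/5$. By Proposition~\ref{P:lc}(ii) the density $p_Y$ of $Y$ is
at most $C^d$. Hence
\begin{equation}\label{E:smallball}
 \Prob(\norm Y\le2\delta\sqrt d)\le(C_1\delta)^d,\qquad\delta>0,
\end{equation}
with $C_1$ universal. A universal $\delta\in(0,1)$ will be fixed in the next step.

\emph{Step 2: a larger weight.} We claim that for locally Lipschitz $f\in L_2(K)$,
\begin{equation}\label{E:step2}
 \Var f(Z)\lesssim\E\,\Gc(f),\qquad
 \Gc(f):=\frac{1+\norm y^2}{d}\norm{\nabla_yf}^2+s^2(\partial_sf)^2 .
\end{equation}
Subtract a median and treat the positive and negative parts separately. It then suffices to
show $\E f^2\lesssim\E\,\Gc(f)$ when $\Prob(f=0)\ge1/2$ and $\E f^2>0$.

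Apply Proposition~\ref{P:body}(iii) to $f^2-\E f^2$. This gives a $1$-Lipschitz function
$u$ and needles $\mu_a$ with $\int f^2\dd\mu_a=\E f^2$. The average of $\Var_{\mu_a}u$ is
at most $\Var u(Z)$, which is at most a universal $C_2$ by Proposition~\ref{P:lc}(i). Call
a needle \emph{good} if
\begin{gather*}
 \mu_a(f=0)\ge\tfrac14,\qquad \Var_{\mu_a}u\le20C_2,\\
 \int\norm y^2\dd\mu_a\le20d,\qquad
 \mu_a(\norm y\le2\delta\sqrt d)\le20(C_1\delta)^d .
\end{gather*}
The first condition has probability at least $1/3$. Each of the others fails with
probability at most $1/20$, by Markov's inequality. So good needles have probability at
least $1/6$. They are not point masses, because $\mu_a(f=0)>0$ and $\int f^2\dd\mu_a>0$.

Fix a good needle and parametrize it by arclength as $(y(t),s(t))$, $t\in(\alpha,\beta)$.
For its log-concave density we use the notation $t_0$, $M$, $\lambda$ of
Lemma~\ref{L:1d}. The variance of $t$ equals $\Var_{\mu_a}u$, so $\lambda\ge c_0$ for a
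universal $c_0$ that does not depend on $\delta$. Since $s$ is affine and positive,
Lemma~\ref{L:1d}(ii) gives
\begin{equation}\label{E:sprime}
 |s'|\le\frac{s(t)}{\min(t-\alpha,\beta-t)}\le2\lambda(t)s(t).
\end{equation}
We now show that
\begin{equation}\label{E:yprime}
 \norm{y'}\lesssim\lambda(t)\sqrt{(1+\norm{y(t)}^2)/d}.
\end{equation}
Suppose first that $\norm{y(t)}\le\delta\sqrt d$. Consider the interval of length
$\delta\sqrt d$ that starts at $t$ and points away from the median $t_0$. On it we have
$\norm y\le2\delta\sqrt d$. Since $|(\log M)'|=\lambda\ge c_0$, its mass is at least
$M(t)(1-e^{-c_0\delta\sqrt d})\ge c\delta M(t)$. Therefore
\[
 M(t)\le\frac{20(C_1\delta)^d}{c\delta}\le\frac{e^{-d}}2,
\]
where we fix $\delta$ so small that the second inequality holds for all $d\ge3$.
Lemma~\ref{L:1d}(iii) now gives $\lambda(t)\ge d/|t-t_0|$. The convex function
$\norm{y(\cdot)}$ is at least $\norm{y(t_0)}$ on one side of $t_0$, so
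$\norm{y(t_0)}^2\le40d$. Hence $|t-t_0|\,\norm{y'}\le8\sqrt d$, and
$\norm{y'}\le8\lambda(t)/\sqrt d$. If instead $\norm{y(t)}>\delta\sqrt d$, then
\eqref{E:yprime} follows from $\norm{y'}\le1$ and $\lambda\ge c_0$.

By \eqref{E:sprime} and \eqref{E:yprime}, the derivative of $f$ along the needle is at most
$C\lambda\,\Gc(f)^{1/2}$ in absolute value. Also, $\mu_a(f=0)\ge1/4$ implies
$(\int f\dd\mu_a)^2\le\frac34\int f^2\dd\mu_a$. So Lemma~\ref{L:1d}(i) yields
\[
 \E f^2=\int f^2\dd\mu_a\le4\Var_{\mu_a}f\lesssim\int\Gc(f)\dd\mu_a .
\]
Integrating over the good needles proves \eqref{E:step2}.

\emph{Step 3: removing the axis.} The density $p_Y$ is proportional to the length of the
vertical chords of $K$. It is thus concave on the projection of $K$, which contains the
ball of radius $r_0=\eps^3$ by Lemma~\ref{L:position}(ii). It follows that
$\frac12\le p_Y(y)/p_Y(0)\le\frac32$ for $\norm y\le r_0/2$. Given $\Theta$, the density of
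$\norm Y$ is proportional to $r^{d-1}p_Y(r\Theta)$. Hence, for $\eta\le r_0/2$,
\[
 \Prob(\norm Y<\eta\mid\Theta)\le3(2\eta/r_0)^d\lesssim\eta^3 .
\]
Let $f$ be as in the theorem, with $\E f=0$. Let $\mathcal R$ be the right-hand side of the
claimed inequality with $\kappa=1$. Splitting $f$ into $\E[f\mid\Theta]$ and the remainder
gives
\[
 \E[f^2\ind_{\norm Y<\eta}]\lesssim\mathcal R+\eta^3\,\E f^2 .
\]
Take a $(2/\eta)$-Lipschitz function $\zeta(y)\in[0,1]$ that vanishes for
$\norm y\le\eta/2$ and equals one for $\norm y\ge\eta$. Applying \eqref{E:step2} to
$\zeta f$, we get
\[
 \E f^2\le2\Var(\zeta f)+2\,\E[f^2\ind_{\norm Y<\eta}]
 \lesssim\eta^{-2}\big(\mathcal R+\E[f^2\ind_{\norm Y<\eta}]\big)
 \lesssim\eta^{-2}\mathcal R+\eta\,\E f^2 .
\]
A small universal choice of $\eta$ finishes the proof.
\end{proof}

\begin{corollary}\label{C:KLS}
Let $\nu\in\Cc_d$ be centered. For Lipschitz $g\colon\sph\to\R$ and locally Lipschitz
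$f\in L_2(\nu)$,
\begin{align}
 \Var_{\bar\nu}g&\lesssim\frac{\kappa^2}{d}\int\norm{\nabla g}^2\dd\bar\nu,
 \label{E:sphereKLS}\\
 \Var_\nu f&\lesssim\int\Big(\frac{\kappa^2}{d}\norm x^2\norm{\nabla f}^2
 +\ip{x}{\nabla f}^2\Big)\dd\nu .\label{E:heavyKLS}
\end{align}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:polar} to $g(y/\norm y)$ and to $f(y/s)$. In the second case use
\eqref{E:ray3}.
\end{proof}

\begin{discussion}\leavevmode
\begin{enumerate}[(a)]
\item For bounded $\kappa$, inequality \eqref{E:sphereKLS} says that the direction of any
centered target in $\Cc_d$ satisfies the same Poincar\'e inequality as a uniform direction,
up to a constant.
\item Inequality \eqref{E:heavyKLS} is a heavy-tailed counterpart of the KLS inequality.
The inequality of Bobkov and Ledoux for general convex measures \cite[Section 5]{BL} has a
weight of order at least $\norm x^2$ on this class. For bounded $\kappa$ we gain a factor
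$d$ in every direction but the radial one. For the standard Cauchy distribution, the
functions $x_1/\norm x$ and $\log\norm x$ show that both coefficients have the right order.
See \cite{BJM} for rotationally invariant measures.
\item Controlling the needles through $\Var u$ follows \cite{Kneedle}, and
\eqref{E:sprime} is an infinitesimal form of cross-ratio isoperimetry \cite{Lovasz}.
\end{enumerate}
\end{discussion}

\section{Spectral Gap Estimates}\label{S:gaps}

\subsection{Ideal Polar Slice Sampling}

\begin{theorem}\label{T:PSS}
Every centered $\nu\in\Cc_d$ satisfies $\gap(\PSS)\gtrsim1/(\kappa^2d)$.
\end{theorem}

\begin{proof}
Let $h$ be bounded and Lipschitz. By \eqref{E:T}, we have $h(\log T)=f(Z)$ with
$f(y,s)=h((d-1)\log\norm y+2\log s)$. Here $\norm y\norm{\nabla_yf}=(d-1)|h'|$ and
$s\,\partial_sf=2h'$. Theorem~\ref{T:polar} and \eqref{E:ray1} give
$\Var h(\log T)\lesssim\kappa^2d\;\E h'(\log T)^2$. Now apply Lemma~\ref{L:slice}(i).
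\end{proof}

For sharpness we use the uniform distributions on the boxes
\[
 B_{k,b}:=(-b,b)^k\times(-1,1)^{d-k},\qquad b\ge1 .
\]
They are centered. By Proposition~\ref{P:lc}(iii), they have $\kappa\asymp b$ if
$1\le k<d$, and $\kappa\asymp1$ if $k=d$.

\begin{proposition}\label{P:PSSsharp}
For every $b\in[1,\sqrt d]$ there is a centered $\nu\in\Cc_d$ with $\kappa\asymp b$ and
$\gap(\PSS)\lesssim1/(b^2d)$.
\end{proposition}

\begin{proof}
Take the uniform distribution on $B_{k,b}$ with $k=\lceil d/b^2\rceil$. If $k=d$, then
$b\asymp1$, so $\kappa\asymp b$ in all cases. We have $\norm X^2\le3d$ and
$\Var\norm X^2\ge\frac4{45}kb^4$. Therefore
\[
 \Var\log\varrho_1(X)=\frac{(d-1)^2}4\Var\log\norm X^2
 \ge\frac{(d-1)^2}{4}\cdot\frac{\Var\norm X^2}{(3d)^2}\gtrsim b^2d ,
\]
and Lemma~\ref{L:slice}(ii) applies.
\end{proof}

\begin{discussion}
The dimension independence found in \cite{RS} does not extend to all isotropic log-concave
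targets, since PSS has a gap of order $1/d$ on the cube. By Theorem~\ref{T:PSS}, no
centered, well-conditioned target in $\Cc_d$ is worse than the cube, even if it has no mean.
\end{discussion}

\subsection{General Tools for GPSS}

The direction update fixes $\norm X$ and $T$. Equivalently, it fixes $r=\norm Y$ and $S=s$,
and it accepts the angle $\omega$ if and only if $(r\theta_\omega,s)\in K$. Given $Z$, let
$V$ be a uniform unit vector orthogonal to $\Theta$. The accepted angles form an open
subset of the circle $\R/2\pi\mathbb Z$. For $f\in L_2(K)$, let $\Pi f(Z,V)$ be the average
of $\omega\mapsto f(r\theta_\omega,s)$ over the connected component of this set that
contains $0$. Define
\[
 \Ec(f):=\E\big(f(Z)-\Pi f(Z,V)\big)^2 .
\]
The geodesic flow preserves the uniform measure on pairs $(\theta,v)$. So, given $r$, $s$
and the oriented great circle, $\Theta$ is uniform on the accepted part of that circle.
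Thus $\Pi$ is the conditional expectation given $r$, $s$, the oriented circle and the
component, and in this form it also acts on functions of $(Z,V)$. In particular $\Ec^{1/2}$
is a seminorm with $\Ec(f)\le\norm f_2^2$. We regard a function on $\sph$ as the function
of $(y,s)$ obtained by evaluating it at $y/\norm y$.

\begin{lemma}\label{L:shrink}
Let $\nu\in\Cc_d$, and let $D$ be the transition operator of the direction update.
\begin{enumerate}[(i)]
\item $D$ preserves the law of $Z$, and $\norm{Df}_2^2\le\norm f_2^2-\Ec(f)/16$ for all
$f\in L_2(K)$.
\item Given $Z$ and $V$, the expected number of proposals in a Borel set
$A\subset(-2\pi,2\pi)$ is at most $\int_A|\omega|^{-1}\dd\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $r$, $s$ and the oriented circle, and let $O$ be its accepted part. The two ends of
the initial bracket define a point $e$ of the circle, which is uniform and independent of
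the current position. Cut the circle at $e$, and let $Q_e$ be the resulting shrinkage kernel
on $O\setminus\{e\}$. The component of the current point always remains in the bracket, so
the procedure terminates almost surely.

The density of a move from $a$ to $b$ is a sum of integrals over finite sequences of
rejected points, none of which separates $a$ from $b$. The integrand is the product of the
reciprocal lengths of the successive brackets. These brackets are the same whether one
starts at $a$ or at $b$, so the density is symmetric, as observed in \cite{Neal}. It also
does not change when $b$ moves within a component of $O\setminus\{e\}$, because rejected
points lie outside $O$. Hence $Q_e$ preserves Lebesgue measure on $O$, and $Q_e=Q_e\Pi_e$,
where $\Pi_e$ averages over the components of $O\setminus\{e\}$. It follows that
\begin{equation}\label{E:Qe}
 \int_O(Q_ef)^2\le\int_O(\Pi_ef)^2=\int_Of^2-\int_O(f-\Pi_ef)^2 .
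\end{equation}
Let $O'$ be a component of $O$, of length $\ell$. If $O'$ is the whole circle, then
$\Pi_e=\Pi$. Otherwise let $O''$ be the middle half of $O'$. Two points $a\in O'$ and
$b\in O''$ are separated by $e$ with probability at most $3/4$. Writing variances as double
integrals and averaging over $e$, we obtain
\[
 \E\int_{O'}(f-\Pi_ef)^2\ge\frac1{2\ell}\cdot\frac14\int_{O''}\int_{O'}(f(a)-f(b))^2\dd a\dd b
 \ge\frac1{16}\int_{O'}(f-\Pi f)^2 .
\]
Insert this into \eqref{E:Qe} and integrate over $r$, $s$ and the circle. Since $Df$ is the
average of $Q_ef$ over $V$ and $e$, Jensen's inequality gives the claim.

(ii) Let the shrinkage continue forever, regardless of acceptance. Each positive proposal is
then uniform between $0$ and the preceding positive endpoint. On a logarithmic scale these
proposals are successive points of a Poisson process of rate one. The same holds for the
negative proposals.
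\end{proof}

The next result reduces the analysis of GPSS to functions of the direction.

\begin{proposition}\label{P:reduction}
Let $\nu\in\Cc_d$, and suppose that $\Var_{\bar\nu}g\le B\,\Ec(g)$ for all smooth
$g\colon\sph\to\R$. Then $\gap(\GPSS)$ and $\gap(\PSS)$ are both at least $1/(50(2B+1))$.
\end{proposition}

\begin{proof}
The hypothesis extends to $g\in L_2(\bar\nu)$ by density. By Lemma~\ref{L:rays}, the radius
update acts as the orthogonal projection $R=\E[\,\cdot\mid\Theta,T]$. Hence GPSS preserves
the law of $(X,T)$, and $\GPSS f=\E[DRf\mid X]$.

Let $f\in L_2(\nu)$ have mean zero. Put $g=\E[f\mid\Theta]$ and $a=\norm{f-Rf}_2^2$. Since
$Rg=g$, inequality \eqref{E:ray2} gives $\norm{Rf-g}_2^2\le\norm{f-g}_2^2\le25a$. Therefore
\[
 \norm f_2^2=\norm g_2^2+\norm{f-g}_2^2\le B\big(2\Ec(Rf)+50a\big)+25a
 \le25(2B+1)\Big(a+\frac{\Ec(Rf)}{16}\Big).
\]
On the other hand, Lemma~\ref{L:shrink}(i) gives
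\[
 \norm{\GPSS f}_2^2\le\norm{DRf}_2^2\le\norm f_2^2-a-\frac{\Ec(Rf)}{16}.
\]
The claim for GPSS follows from $\sqrt{1-x}\le1-x/2$.

For PSS put $f_T=\E[f\mid T]$, so that $\PSS f=\E[f_T\mid X]$. The function $f_T$ is
constant on the circles, so $\Ec(Rf)=\Ec(Rf-f_T)\le\norm{Rf-f_T}_2^2$. Hence
$\norm{f_T}_2^2\le\norm f_2^2-a-\Ec(Rf)$, and we conclude in the same way.
\end{proof}

To bound $\Ec$ from below we use a spherical version of the duality argument of \cite{KV}.
For a linear map $A$ on a tangent space of $\sph$, let $A^\circ$ be its traceless part and
define the norm
\[
 [A]:=\big((\tr A)^2+2\norm{A^\circ}_F^2\big)^{1/2}.
\]
It satisfies
\begin{equation}\label{E:bracket}
 [A]\le\sqrt{d+1}\,\norm A_F,\qquad [ab^\top]\le\sqrt3\,\norm a\norm b,\qquad
 [\mathrm{Id}]=d-1 .
\end{equation}

\begin{lemma}\label{L:dual}
Let $\xi(r,s,\theta)$ be jointly measurable. Suppose that, for almost all $(r,s)$, it is a
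Lipschitz tangent vector field in $\theta\in\sph$ that vanishes where
$(r\theta,s)\notin K$. Evaluate $\xi$ and its covariant derivative $\nabla_\theta\xi$ at
$(\norm Y,S,\Theta)$, and suppose that $\xi\in L_1$ and $\nabla_\theta\xi\in L_2$. Then, for
smooth $g\colon\sph\to\R$,
\[
 |\E\ip{\nabla g(\Theta)}{\xi}|\le\Ec(g)^{1/2}\,\norm{[\nabla_\theta\xi]}_2 .
\]
\end{lemma}

\begin{proof}
Let $n=d-1$, $A=\nabla_\theta\xi$ and $W=n\ip{AV}{V}$. With $A_{\rm s}$ the symmetric part
of $A$, the moments of a uniform unit vector in $\R^n$ give
\[
 \E[W\mid Z]=\tr A,\qquad
 \E[W^2\mid Z]=\frac{n}{n+2}\big((\tr A)^2+2\norm{A_{\rm s}}_F^2\big)
 =(\tr A)^2+\frac{2n}{n+2}\norm{A_{\rm s}^\circ}_F^2\le[A]^2 .
\]
Along a great circle, $W/n$ is the derivative of
$\omega\mapsto\ip{\xi(\theta_\omega)}{\dot\theta_\omega}$. This function vanishes at the
endpoints of every accepted component, and it is periodic if the component is the whole
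circle. Hence $\Pi W=0$. Also $\xi$ and $A$ vanish almost everywhere outside $K$, so we may
integrate by parts on each whole sphere. This gives
\[
 -\E\ip{\nabla g}{\xi}=\E[g\tr A]=\E[gW]=\E[(g-\Pi g)W].
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{GPSS for Arbitrary Targets in \boldmath$\Cc_d$}

\begin{theorem}\label{T:GPSS}
Every centered $\nu\in\Cc_d$ satisfies $\gap(\GPSS)\gtrsim1/(\kappa^2d^2)$.
\end{theorem}

\begin{proof}
Let $g$ be smooth on $\sph$ with $\E g(\Theta)=0$. By Proposition~\ref{P:reduction} it
suffices to prove $\norm g_2\lesssim\kappa d\,\Ec(g)^{1/2}$. This inequality is unchanged
when $y$ is multiplied by a scalar, so we assume $\norm\Sigma=1$. Then
$\norm{\Cov Z}\le2$, and $\diam K\lesssim d$ by Proposition~\ref{P:body}(i). Put
$\tilde g(y,s)=g(y/\norm y)$. Since $d\ge3$, this function belongs to the Sobolev space
$H^1(K)$.

Let $N$ be the gauge \eqref{E:gauge} about $z_0=(0,\eps)$. By Lemma~\ref{L:position}, the
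horizontal section of $K$ through $z_0$ contains a ball of radius $c/\kappa$ about $z_0$.
Since $z\mapsto N(z_0+z)$ is subadditive,
\begin{equation}\label{E:gradN}
 \norm{\nabla_yN}\lesssim\kappa .
\end{equation}

\emph{Step 1: a field that vanishes outside $K$.} For a smooth map
$F\colon\R^{d+1}\to\R^d$ define
\[
 J(z):=(d+1)\int_{\min(N(z),1)}^1F\Big(z_0+\frac{z-z_0}\lambda\Big)\dd\lambda .
\]
The field $J$ is bounded, vanishes outside $K$, and is Lipschitz on each horizontal
hyperplane that does not contain $z_0$. The substitution $z=z_0+\lambda(z'-z_0)$ has
Jacobian $\lambda^{d+1}$, and it gives
$\nabla_y\tilde g(z)=\lambda^{-1}\nabla_y\tilde g(z')$. Hence
\begin{equation}\label{E:pairing}
 \E\ip{\nabla_y\tilde g}{J}=(d+1)\int_0^1\lambda^d\dd\lambda\;\E\ip{\nabla_y\tilde g}{F}
 =\E\ip{\nabla_y\tilde g}{F}.
\end{equation}

\emph{Step 2: its derivative.} Almost everywhere on $K$ we have $\nabla_yJ=A_1+A_2$, where
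\[
 A_1=(d+1)\int_{N(z)}^1(\nabla_yF)\Big(z_0+\frac{z-z_0}\lambda\Big)
 \frac{\mathrm{d}\lambda}\lambda,\qquad
 A_2=-(d+1)F(z^*)(\nabla_yN)^\top,
\]
and $z^*=z_0+(z-z_0)/N(z)$. Minkowski's inequality and the same substitution give
\begin{equation}\label{E:A1}
 \norm{A_1}_2\le(d+1)\int_0^1\lambda^{(d-1)/2}\dd\lambda\;\norm{\nabla F}_2
 =2\norm{\nabla F}_2 .
\end{equation}
To bound $A_2$, put $\varphi(t)=\norm{F(z_0+t(Z^*-z_0))}^2$. Then
\[
 \varphi(1)=\int_0^1\Big(\varphi(t)+\frac{t\varphi'(t)}{d+1}\Big)(d+1)t^d\dd t .
\]
The variable $N(Z)$ has density $(d+1)t^d$ and is independent of $Z^*$. Taking expectations
gives
\[
 \E\norm{F(Z^*)}^2\le\norm F_2^2+\frac{2\diam K}{d+1}\norm F_2\norm{\nabla F}_2 .
\]
Together with \eqref{E:gradN} and $\diam K\lesssim d$, this yields
\begin{equation}\label{E:A2}
 \norm{A_2}_2\lesssim\kappa d\,(\norm F_2+\norm{\nabla F}_2).
\end{equation}

\emph{Step 3: projection onto the spheres.} Let $P_\theta=I-\theta\theta^\top$ and
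$\xi(r,s,\theta)=P_\theta J(r\theta,s)/r$. Then
$\ip{\nabla g}{\xi}=\ip{\nabla_y\tilde g}{J}$, and on the tangent space
\[
 \nabla_\theta\xi=P_\theta(A_1+A_2)P_\theta-\frac{\ip J\theta}{r}\,\mathrm{Id}.
\]
Hardy's inequality in $\R^d$, applied on each horizontal hyperplane, gives
\[
 \big(\E[\norm J^2/\norm Y^2]\big)^{1/2}\le\frac2{d-2}\norm{\nabla_yJ}_2 .
\]
The matrix $A_2$ has rank at most one, and $2(d-1)/(d-2)\le4$. So \eqref{E:bracket} implies
\[
 \norm{[\nabla_\theta\xi]}_2\le\sqrt{d+1}\,\norm{A_1}_2+\sqrt3\,\norm{A_2}_2
 +4\norm{A_1+A_2}_2 .
\]
Combining Lemma~\ref{L:dual} with \eqref{E:pairing}, \eqref{E:A1} and \eqref{E:A2}, we get
\begin{equation}\label{E:key}
 |\E\ip{\nabla_y\tilde g}{F}|\lesssim
 \kappa d\,\Ec(g)^{1/2}\,(\norm F_2+\norm{\nabla F}_2).
\end{equation}
By density, \eqref{E:key} holds for all $F\in H^1(K;\R^d)$.

\emph{Step 4: choice of $F$.} Let $\psi$ solve the Neumann problem of
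Proposition~\ref{P:body}(ii) with right-hand side $\tilde g$, and take $F=\nabla_y\psi$.
Then $\norm{\nabla F}_2\le\norm g_2$. By Proposition~\ref{P:lc}(i),
$\norm{\nabla\psi}_2^2=\E[\tilde g\psi]\lesssim\norm g_2\norm{\nabla\psi}_2$, so
$\norm F_2\lesssim\norm g_2$. Finally $\partial_s\tilde g=0$, so
$\E\ip{\nabla_y\tilde g}{F}=\E\ip{\nabla\tilde g}{\nabla\psi}=\norm g_2^2$. Thus
\eqref{E:key} gives $\norm g_2\lesssim\kappa d\,\Ec(g)^{1/2}$.
\end{proof}

The proof ignores jumps between different components of a great circle. In the worst case
they do not help.

\begin{proposition}\label{P:GPSSsharp}
For every $b\in[1,\sqrt d]$ there is a centered $\nu\in\Cc_d$ with $\kappa\asymp b$ and
$\gap(\GPSS)\lesssim1/(b^2d^2)$.
\end{proposition}

\begin{proof}
Take the uniform distribution on $B=B_{k,b}$ with $k=\lceil d/2\rceil$. Since gaps are at
most one, we may assume $d\ge4$. The matrix $\E\Theta\Theta^\top$ is diagonal with trace
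one, and each diagonal entry occurs at least twice. Hence
$\sum_{i,j}\Var(\Theta_i\Theta_j)=1-\norm{\E\Theta\Theta^\top}_F^2\ge1/2$. Let $\Omega$ be
the angle accepted in a stationary transition. We have
$\norm{\theta_\omega\theta_\omega^\top-\theta\theta^\top}_F^2=2\sin^2\omega$. Summing
\eqref{E:test} over the functions $\theta_i\theta_j$ therefore gives
$\gap(\GPSS)\le2\,\E\sin^2\Omega$.

Let $X_\omega=X\cos\omega+\norm XV\sin\omega$. By symmetry, $\Prob(X_\omega\in B)$ depends
only on the distance $\alpha$ from $\omega$ to $\pi\mathbb Z$. As
$\sin^2\omega/|\omega|\le\alpha$, Lemma~\ref{L:shrink}(ii) gives
\begin{equation}\label{E:angle}
 \E\sin^2\Omega\le8\int_0^{\pi/2}\alpha\,\Prob(X_\alpha\in B)\dd\alpha .
\end{equation}
Write $V=P_\Theta G/\norm{P_\Theta G}$, with $G$ standard Gaussian and independent of $X$.
Then $X_\alpha=a_1X+a_2G$, where
\[
 a_1=\cos\alpha-\frac{\ip G\Theta}{\norm{P_\Theta G}}\sin\alpha,\qquad
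 a_2=\frac{\norm X}{\norm{P_\Theta G}}\sin\alpha .
\]
By Hoeffding's inequality and Gaussian concentration, outside an event of probability
$Ce^{-cd}$ we have $\norm X\ge b\sqrt d/4$ and
$|\ip G\Theta|\le\norm{P_\Theta G}\le2\sqrt d$. In that case $|a_1-1|\le2\alpha$ and
$a_2\ge b\alpha/13$. If moreover some $i>k$ has $X_i\ge1-\min(1,b\alpha)$ and $G_i>39$, then
the $i$-th coordinate of $X_\alpha$ exceeds $1-b\alpha-2\alpha+3b\alpha\ge1$. These events
are independent for the $d-k\ge d/3$ indices $i>k$. Hence
\[
 \Prob(X_\alpha\in B)\le Ce^{-cd}+e^{-cd\min(1,b\alpha)} .
\]
Inserting this into \eqref{E:angle} gives
$\E\sin^2\Omega\lesssim(bd)^{-2}+e^{-cd}\lesssim(bd)^{-2}$.
\end{proof}

\begin{discussion}\leavevmode
\begin{enumerate}[(a)]
\item From an initial $\nu$-density $h$, GPSS reaches total variation error $\eta\le1/2$
within $C\kappa^2d^2\log(\norm h_{L_2(\nu)}/\eta)$ iterations. For bounded $\kappa$, this is
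the bound known for hit-and-run on an isotropic convex body \cite{KV,BKL}. Here it holds
for every centered log-concave or heavy-tailed member of $\Cc_d$.
\item A stationary direction update needs $O(\log(\kappa d))$ density evaluations on
average. Indeed, in the normalization of the proof of Theorem~\ref{T:GPSS},
\eqref{E:gradN} shows that all angles with
$|\omega|<\omega_0:=\min\{1,c(1-N(Z))/(\kappa\norm Y)\}$ are accepted. By
Lemma~\ref{L:shrink}(ii), the expected number of rejections is at most
$2\,\E\log(2\pi/\omega_0)$. Now use $\E\norm Y^2\le d$ and
$-\E\log(1-N(Z))=\sum_{j\le d+1}1/j$. The cost of the radius update depends on the tails
and on how its bracket is found, and we do not analyze it.
\end{enumerate}
\end{discussion}

\subsection{Targets with Moderate Asymmetry}

The factor $d^2$ in Theorem~\ref{T:GPSS} reflects how fast $N^{d+1}$ can vary along a
sphere. The following estimate adapts to the actual size of this variation.

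\begin{proposition}\label{P:adaptive}
Let $\nu\in\Cc_d$ be centered, let $N$ be a gauge as in \eqref{E:gauge}, and put
$\chi=2\max(1-N^{d+1},0)$. Suppose that $\theta\mapsto\chi(r\theta,s)$ is Lipschitz for
almost all $(r,s)$, and that
\begin{equation}\label{E:asym}
 \E\big[h(\Theta)^2\norm{\nabla_\theta\chi}^2\big]
 \le A\int\big(d\,h^2+\norm{\nabla h}^2\big)\dd\bar\nu
\end{equation}
for all Lipschitz $h\colon\sph\to\R$. Then $\gap(\GPSS)$ and $\gap(\PSS)$ are at least
$c/(\kappa^2(1+A))$.
\end{proposition}

\begin{proof}
The density of $\bar\nu$ is $e^{-U(\theta)}=\int_0^\infty r^{d-1}p_Y(r\theta)\dd r$. By
Proposition~\ref{P:lc}(iv), $U=d\log n$ for a convex, positively homogeneous function $n$
that is positive on $\sph$. In particular $U$ is Lipschitz. The variable $\chi(Z)$ is
uniform on $(0,2)$ and independent of $\Theta$, so $\E[\chi\mid\Theta]=1$. This means that
$e^{-U(\theta)}\vol K=\iint\chi(r\theta,s)r^{d-1}\dd r\dd s$. Taking weak derivatives gives
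\begin{equation}\label{E:gradU}
 \nabla U(\Theta)=-\E[\nabla_\theta\chi\mid\Theta].
\end{equation}

Let $\psi$ be smooth on $\sph$, and put $q=L\psi:=\Delta\psi-\ip{\nabla U}{\nabla\psi}$.
Then $\int q\dd\bar\nu=0$ and $\norm{\nabla\psi}_2^2=-\int\psi q\dd\bar\nu$, so
\eqref{E:sphereKLS} gives
\begin{equation}\label{E:gradpsi}
 d\,\norm{\nabla\psi}_2^2\lesssim\kappa^2\norm q_2^2 .
\end{equation}
Suppose for the moment that $n$ is smooth on $\sph$. Convexity means
$\nabla^2n+n\,\mathrm{Id}\succeq0$, and hence
$\nabla^2U\succeq-d\,\mathrm{Id}-\frac1d\nabla U\nabla U^\top$. The sphere has Ricci
curvature $d-2$, so the integrated Bochner formula yields
\begin{equation}\label{E:bochner}
 \norm q_2^2\ge\int\Big(\norm{(\nabla^2\psi)^\circ}_F^2+\frac{(\Delta\psi)^2}{d-1}
 -2\norm{\nabla\psi}^2-\frac{(\Delta\psi-q)^2}{d}\Big)\dd\bar\nu .
\end{equation}
This is a computation with negative effective dimension, as in \cite{KoM}. A general $n$ is
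a uniform limit on $\sph$ of smooth functions of the same kind, whose gradients converge
boundedly and almost everywhere. Since \eqref{E:bochner} involves only $U$ and $\nabla U$,
it holds in general. With $w=\Delta\psi/d$ we have
\[
 \frac{(\Delta\psi)^2}{d-1}-\frac{(\Delta\psi-q)^2}{d}\ge w^2+2wq-q^2\ge\frac{w^2}2-3q^2 .
\]
Thus \eqref{E:gradpsi} and \eqref{E:bochner} give
\begin{equation}\label{E:hess}
 \norm{(\nabla^2\psi)^\circ}_2^2+\norm w_2^2\lesssim\kappa^2\norm q_2^2 .
\end{equation}

The function $h=\norm{\nabla\psi}$ is Lipschitz, with
$\norm{\nabla h}\le\norm{\nabla^2\psi}\le\norm{(\nabla^2\psi)^\circ}_F+2|w|$. By
\eqref{E:asym}, \eqref{E:gradpsi} and \eqref{E:hess},
\[
 \E\big[\norm{\nabla\psi}^2\norm{\nabla_\theta\chi}^2\big]\lesssim A\kappa^2\norm q_2^2 .
\]
By \eqref{E:gradU} and Jensen's inequality, the same bound holds for
$\norm{\Delta\psi-q}_2^2$. Now take $\xi=\chi\nabla\psi$, so that
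$\nabla_\theta\xi=\chi\nabla^2\psi+\nabla\psi\,(\nabla_\theta\chi)^\top$. The preceding
estimates and \eqref{E:bracket} give
$\norm{[\nabla_\theta\xi]}_2^2\lesssim\kappa^2(1+A)\norm q_2^2$. Moreover,
$\E[\chi\mid\Theta]=1$ implies $\E\ip{\nabla g}{\xi}=-\int g\,L\psi\dd\bar\nu$ for smooth
$g$. So Lemma~\ref{L:dual} yields
\[
 \Big|\int g\,L\psi\dd\bar\nu\Big|\lesssim\kappa\sqrt{1+A}\;\Ec(g)^{1/2}\,\norm{L\psi}_2 .
\]
This extends by density to $\psi\in H^2(\sph)$. If $g$ has mean zero, then $L\psi=g$ has a
weak solution in $H^1(\sph)$. It lies in $H^2(\sph)$, because
$\Delta\psi=g+\ip{\nabla U}{\nabla\psi}$ is square integrable. Hence
$\norm g_2^2\lesssim\kappa^2(1+A)\,\Ec(g)$, and Proposition~\ref{P:reduction} applies.
\end{proof}

\begin{theorem}\label{T:regular}
Let $\nu\in\Cc_d$ be centered, with $\varrho=e^{-\phi}$ positive on $\R^d$.
\begin{enumerate}[(i)]
\item If $\theta\mapsto\phi(r\theta)$ is $\Lambda\sqrt d$-Lipschitz on $\sph$ for every
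$r>0$, then
\[
 \gap(\GPSS)\gtrsim\frac1{\kappa^2(1+\Lambda^2)} .
\]
\item If $\phi$ is twice continuously differentiable with
$0\preceq\nabla^2\phi\preceq\beta I$, and $\sigma^2=\norm{\E XX^\top}$, then
\[
 \gap(\GPSS)\gtrsim\frac1{\kappa^2(1+d\beta\sigma^2)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $z_0=0$, so that $N^{d+1}=s^{d+1}/\varrho(y/s)$. Then
$\norm{\nabla_\theta\chi}\le2\norm{\nabla_\theta\phi}$, where $\nabla_\theta\phi$ is the
gradient of $\theta\mapsto\phi(\norm X\theta)$. In case (i), \eqref{E:asym} therefore holds
with $A=4\Lambda^2$.

In case (ii), integration by parts on each sphere gives
\[
 \E[h^2\norm{\nabla_\theta\phi}^2]=\E[h^2\Delta_\theta\phi]
 +2\,\E[h\ip{\nabla h}{\nabla_\theta\phi}],
\]
and hence
$\E[h^2\norm{\nabla_\theta\phi}^2]\le2\,\E[h^2\Delta_\theta\phi]+4\,\E\norm{\nabla h}^2$.
We have $\Delta_\theta\phi\le(d-1)(\beta\norm X^2-\ip{X}{\nabla\phi})$. Integration by parts
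on each ray gives $\E[\ip{X}{\nabla\phi}\mid\Theta]=d$. So
$\E[h^2\Delta_\theta\phi]\le d\beta\,\E[h^2\norm X^2]$. Finally,
Proposition~\ref{P:lc}(i), applied to $x\mapsto\norm xh(x/\norm x)$, shows that
\[
 \E[h^2\norm X^2]\le(\E[h\norm X])^2+C\sigma^2\,\E[h^2+\norm{\nabla h}^2]
 \lesssim\sigma^2\,\E[d\,h^2+\norm{\nabla h}^2].
\]
Thus \eqref{E:asym} holds with $A\lesssim1+d\beta\sigma^2$.
\end{proof}

For elliptical targets we can match the lower bound target by target.

\begin{theorem}\label{T:elliptical}
Let $\nu\in\Cc_d$ have a density that depends only on $x^\top\Gamma^{-1}x$, where $\Gamma$
is positive definite and normalized by $\tr\Gamma=d$. Then $\nu$ is centered,
$\kappa^2=\norm\Gamma\norm{\Gamma^{-1}}$, and for both $P=\PSS$ and $P=\GPSS$,
\[
 \frac{\kappa^{-6}}{1+\norm{\Gamma-I}_F^2}\lesssim\gap(P)
 \lesssim\frac{\kappa^4}{1+\norm{\Gamma-I}_F^2}.
\]
\end{theorem}

\begin{proof}
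The vector $\Gamma^{-1/2}X$ is rotationally invariant, which gives the first two
assertions. Its direction $W$ is uniform on $\sph$ and independent of its length. Put
$H=\Gamma-I$.

\emph{Lower bound.} The horizontal sections of $K$ are ellipsoids
$\{\norm{\Gamma^{-1/2}y}<\rho(s)\}$. Choose $s_0>0$ with $\rho(s_0)\ge\frac12\sup\rho$. The
gauge $N$ about $(0,s_0)$ depends only on $s$ and $t=\norm{\Gamma^{-1/2}y}$, and it is
$1/\rho(s_0)$-Lipschitz in $t$. On $K$ we have $t\le2\rho(s_0)$. Hence
\[
 \norm{\nabla_\theta\chi}\le4(d+1)\norm{\nabla_\theta\log t}
 =4(d+1)\frac{\norm{P_\Theta(\Gamma^{-1}-I)\Theta}}{\norm{\Gamma^{-1/2}\Theta}^2}
 \le4(d+1)\kappa\norm{HW},
\]
where we used $(\Gamma^{-1}-I)\Theta=-\norm{\Gamma^{-1/2}\Theta}\,\Gamma^{-1/2}HW$.

On $\sph$, the function $q(w)=\norm{Hw}^2$ satisfies $\Delta q=2\norm H_F^2-2dq$ and
$\norm{\nabla q}\le2\norm H\sqrt q$. For a Lipschitz function $k$ of $W$, integration by
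parts gives
\[
 d\,\E[k^2q]=\norm H_F^2\,\E k^2+\E[k\ip{\nabla k}{\nabla q}]
 \le\norm H_F^2\,\E k^2+\frac d2\,\E[k^2q]+\frac{2\norm H^2}{d}\,\E\norm{\nabla k}^2 .
\]
So $d^2\,\E[k^2q]\le4\norm H_F^2\,\E[d\,k^2+\norm{\nabla k}^2]$. We apply this with
$k(W)=h(\Theta)$. The map $W\mapsto\Theta=\Gamma^{1/2}W/\norm{\Gamma^{1/2}W}$ has derivative
of norm at most $\kappa$, so $\norm{\nabla k}\le\kappa\norm{\nabla h}$. Hence
\eqref{E:asym} holds with $A\lesssim\kappa^4\norm H_F^2$, and
Proposition~\ref{P:adaptive} gives the lower bound.

\emph{Upper bound.} The variable $\log\varrho_1(X)$ is the sum of
$\frac{d-1}2\log(W^\top\Gamma W)$ and an independent term. Since $\tr H=0$, we have
$\Var(W^\top\Gamma W)=2\norm H_F^2/(d(d+2))$. Also
$W^\top\Gamma W\le\norm\Gamma\le\kappa^2$. Therefore
$\Var\log\varrho_1(X)\gtrsim\norm H_F^2/\kappa^4$. Now use Lemma~\ref{L:slice}(ii) and
$\gap(P)\le1$.
\end{proof}

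\begin{discussion}\leavevmode
\begin{enumerate}[(a)]
\item With $\Gamma=I$, the gaps of PSS and GPSS are bounded below by a universal constant
for all rotationally invariant members of $\Cc_d$. This includes the standard Cauchy
distribution, which was left open in \cite[Section 2.2]{Schaer}, and it agrees with the
experiment in \cite[Section 6.1]{GPSS}.
\item For elliptical targets with bounded $\kappa$, dimension independence holds if and
only if $\norm{\Gamma-I}_F$ stays bounded. The radial profile plays no role. Also, GPSS
loses only a constant factor against PSS on these targets, whereas it loses a factor of
order $d$ on the cube.
\item If half the eigenvalues of $\Gamma$ equal $1/2$ and the others equal $3/2$, then both
gaps are of order $1/d$, for Gaussian and Cauchy tails alike. So the dependence on $d$ in
Theorem~\ref{T:regular}(ii) is sharp.
\end{enumerate}
\end{discussion}

\subsection{Comparison with Uniform Slice Sampling}

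It remains to prove the first row of the table in the introduction.

\begin{proposition}\leavevmode
\begin{enumerate}[(i)]
\item For every $\nu\in\Cc_d$, USS has gap at least $(4d+5)^{-2}$. For the standard Cauchy
distribution its gap is at most $C/d^2$.
\item Let $m\ge1$, and let $\varrho(x)=(1+|x_1|)^{-(d+m)}$ on $\R\times(-1,1)^{d-1}$ and
$\varrho=0$ elsewhere. Then $\nu\in\Cc_d$, and HRUSS has gap zero for every affine image of
$\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The logarithm of the threshold of USS is $(d+1)\log S$, and $S$ is log-concave. By
Lemma~\ref{L:1d}(ii), we may apply Lemma~\ref{L:slice}(i) with $B=16(d+1)^2$. For the Cauchy
distribution, $1/(1+\norm X^2)$ has the $\mathrm{Beta}(\frac12,\frac d2)$ distribution.
Its logarithm has variance
$\psi_1(\frac12)-\psi_1(\frac{d+1}2)\ge\pi^2/3$, where $\psi_1$ is the trigamma function. So
$\Var\log\varrho(X)\gtrsim d^2$, and Lemma~\ref{L:slice}(ii) applies.

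(ii) Convexity of $\varrho^{-1/(d+1)}$ is clear. We work in the original coordinates, in
which the direction $v$ has an absolutely continuous law on $\sph$ and is independent of
the state. A move changes $x_1$ by at most $\ell(v)=2|v_1|/\max_{i\ge2}|v_i|$, which is
finite almost surely. In stationarity, the conditional probability of leaving $\{x_1>a\}$
in one step is therefore at most
\[
 1-\E\Big(\frac{1+a}{1+a+\ell(v)}\Big)^{d+m-1},
\]
which tends to zero as $a\to\infty$. Apply \eqref{E:test} to the indicator of this set.
\end{proof}

\begin{discussion}
The order $d^{-2}$ in (i) agrees with the estimate for $t$-distributions with more than two
degrees of freedom in \cite{Schaer}. In (ii), no affine preconditioning gives HRUSS a
spectral gap. After the preconditioning of Lemma~\ref{L:position}(iii), GPSS has gap at
least $c/d^2$ on the same target.
\end{discussion}

\appendix
\section{Auxiliary Results}\label{S:aux}

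\subsection{Results from Convex Geometry}

We use freely that marginals of log-concave distributions are log-concave.

\begin{proposition}\label{P:lc}
Let $Z$ be a random vector in $\R^n$ with a log-concave probability density $p$.
\begin{enumerate}[(i)]
\item $\Var f(Z)\lesssim\norm{\Cov Z}\,\E\norm{\nabla f(Z)}^2$ for every square-integrable,
locally Lipschitz $f$.
\item $\sup p\le C^n(\det\Cov Z)^{-1/2}$.
\item Let $n=1$. Then $\Prob(|Z|\le\eta\norm Z_2)\lesssim\eta$ for all $\eta>0$, so that the
median of $|Z|$ is comparable to $\norm Z_2$. Moreover $\Prob(Z>\E Z)\ge1/e$, and
$p(t_0)^2\ge1/(12\Var Z)$ at the median $t_0$ of $Z$.
\item If $p$ is positive near the origin, then
$y\mapsto(\int_0^\infty r^{n-1}p(ry)\dd r)^{-1/n}$ is convex and positively homogeneous.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the KLS theorem \cite[Theorem 1.1]{BKL}; see also \cite{BK}. Part (ii) is the
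slicing theorem \cite{KL}, in its equivalent form for log-concave densities
\cite[Chapter 2]{BGVV}. The statements in (iii) are \cite[Theorem 8]{CW} for polynomials of
degree one, Gr\"unbaum's lemma \cite[Section 2.2]{BGVV}, and \cite[Proposition 4.1]{Bobkov}.
Part (iv) is Ball's theorem \cite{Ball}; see \cite[Section 2.5]{BGVV}.
\end{proof}

\begin{proposition}\label{P:body}
Let $\mu$ be the uniform distribution on a bounded open convex set $K\subset\R^n$, $n\ge2$.
\begin{enumerate}[(i)]
\item $\diam K\lesssim n\,\norm{\Cov\mu}^{1/2}$.
\item For $g\in L_2(\mu)$ with mean zero there is $\psi\in H^2(K)$ such that
$\norm{\nabla^2\psi}_2\le\norm g_2$ and
$\int\ip{\nabla\psi}{\nabla h}\dd\mu=\int gh\dd\mu$ for all $h\in H^1(K)$.
\item For $g\in L_1(\mu)$ with mean zero there are a $1$-Lipschitz function $u$ on $K$ and a
representation $\mu=\int\mu_a\,Q(\mathrm{d}a)$ as a mixture of probability measures, called
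needles, with the following properties for $Q$-almost every $a$. First,
$\int g\dd\mu_a=0$. Second, either $\mu_a$ is a point mass, or it has a positive log-concave
density on an open segment on which $|u(z)-u(z')|=\norm{z-z'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) see \cite[Theorem 4.1]{KLS}. Part (ii) is the $H^2$-estimate for the Neumann problem
on convex domains \cite[Sections 3.1 and 3.2]{Grisvard}. Part (iii) is
\cite[Theorems 1.2 and 1.5]{Kneedle}, applied to $K$ with the Euclidean metric.
\end{proof}

\subsection{One-Dimensional Inequalities}

\begin{lemma}\label{L:1d}
Let $p$ be a positive continuous probability density on $(\alpha,\beta)$, with distribution
function $\Phi$ and median $t_0$. Put $M=\min(\Phi,1-\Phi)$ and $\lambda=p/M$.
\begin{enumerate}[(i)]
\item $\Var_pf\le4\int f'^2\lambda^{-2}p$ for locally Lipschitz $f$.
\item If $p^{-1/2}$ is convex, in particular if $p$ is log-concave, then
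$\lambda(t)\ge1/(2\min(t-\alpha,\beta-t))$. If also $\alpha\ge0$, then
$\Var_pf\le16\int t^2f'(t)^2p(t)\dd t$.
\item If $p$ is log-concave with variance $\sigma^2$, then $\lambda(t)\ge1/(\sqrt3\sigma)$
and $\lambda(t)|t-t_0|\ge\log\frac1{2M(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $f(t_0)=0$ and, by truncation, that $f$ is bounded. Fubini's theorem
gives $\int f^2p\le2\int|ff'|M=2\int|ff'|\lambda^{-1}p$. Apply the Cauchy--Schwarz
inequality.

(ii) By Borell's theorem \cite{Borell}, a probability density on $\R$ with convex
$p^{-1/2}$ defines a $(-1)$-concave measure. In particular $1/\Phi$ and $1/(1-\Phi)$ are
convex. If $\alpha$ is finite, convexity of the second function gives
\[
 \frac{p(t)}{(1-\Phi(t))^2}\ge\frac{1}{t-\alpha}\Big(\frac1{1-\Phi(t)}-1\Big),
\]
that is, $(t-\alpha)p\ge\Phi(1-\Phi)\ge M/2$. The argument for $\beta$ is symmetric. The
last claim follows from (i).

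(iii) Both $\Phi$ and $1-\Phi$ are log-concave, so $\lambda$ does not decrease as one moves
away from $t_0$. Hence $\lambda\ge2p(t_0)\ge1/(\sqrt3\sigma)$ by
Proposition~\ref{P:lc}(iii), and
$\log\frac1{2M(t)}=|\int_{t_0}^t\lambda|\le\lambda(t)|t-t_0|$.
\end{proof}

\subsection{Auxiliary Results on Slice Sampling}

Part (i) of the next lemma passes from the state to the threshold, as was done in
\cite{NRS,RS}.

\begin{lemma}\label{L:slice}
Consider any factorization $\varrho=\varrho_0\varrho_1$, in any dimension. Let $X\sim\nu$,
and let $T$ be uniform on $(0,\varrho_1(X))$ given $X$.
\begin{enumerate}[(i)]
\item Suppose that $\Var h(\log T)\le B\,\E h'(\log T)^2$ for all bounded Lipschitz $h$.
Then $\Var f(X)\le(1+\sqrt B)^2\,\E\Var(f(X)\mid T)$ for all $f\in L_2(\nu)$, and the ideal
slice sampler has gap at least $(1+\sqrt B)^{-2}$.
\item Let $P$ be $\nu$-invariant and $X'\sim P(X,\cdot)$. Then
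\begin{equation}\label{E:test}
 \gap(P)\,\Var f(X)\le\tfrac12\,\E(f(X')-f(X))^2,\qquad f\in L_2(\nu).
\end{equation}
If $(X',T)$ has the same law as $(X,T)$, then $\gap(P)\le2/\Var\log\varrho_1(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\tau=\log T$. Given $X$, it has density $e^{b-a}$ on $b<a$, where
$a=\log\varrho_1(X)$. For bounded measurable $g$ let
$h(a)=\int_{-\infty}^ag(b)e^{b-a}\dd b$. Then $h$ is bounded and Lipschitz, $g=h+h'$, and
$\E[g(\tau)\mid X]=h(a)$. The identity $g^2e^b=(h^2e^b)'+h'^2e^b$ gives
$\E\Var(g(\tau)\mid X)=\E h'(\tau)^2$. From $g=h+h'$ and the hypothesis we obtain
\[
 \Var g(\tau)\le(1+\sqrt B)^2\,\E\Var(g(\tau)\mid X).
\]
So the operator $\E[\,\cdot\mid X]$, restricted to functions of $T$ with mean zero, has
squared norm at most $1-(1+\sqrt B)^{-2}$. The same is true of its adjoint
$\E[\,\cdot\mid T]$, which is the first claim. The ideal sampler is the product of these two
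operators, which gives the second.

(ii) For $f$ with mean zero, the right-hand side of \eqref{E:test} equals
$\norm f_2^2-\E[f(X)Pf(X)]$, which is at least $\gap(P)\norm f_2^2$. Under the additional
hypothesis, $\log\varrho_1(X)-\tau$ and $\log\varrho_1(X')-\tau$ are both standard
exponential. Their difference thus has second moment at most $4$. Apply \eqref{E:test} to
truncations of $\log\varrho_1$ and pass to the limit.
\end{proof}

\end{document}
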